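\documentclass[pra, aps, twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RTM}{\mathrm{R}_{\mathrm{TM}}}
\newcommand{\RTE}{\mathrm{R}_{\mathrm{TE}}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Maximal Rabi splitting of phonon-polaritons in a Bose gas coupled to graphene by the Casimir-Polder interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly vacuum forces can hybridize an ultracold Bose gas with a flexural mode of a suspended graphene sheet. Starting from the many-body Hamiltonian, without mean-field or rotating-wave approximations, we derive an upper bound on the Rabi splitting that holds for any static trap, pair interaction and temperature. We prove that the bound is sharp: it is approached by a polariton made of the flexural mode and the motion of the gas normal to the sheet. We also obtain the atom-ripple coupling to all orders in the response of graphene. The in-plane Bogoliubov phonon considered in earlier work couples far more weakly than was reported. For the transverse polariton of $^{87}$Rb at 80 nm from a tensioned drum, we estimate a splitting of 0.35 kHz, ten times the sum of the decay rates considered.
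\end{abstract}
\maketitle

\section{Introduction}

A neutral atom is attracted to a nearby body by the fluctuations of the electromagnetic field \cite{casimir,buhmann}. This Casimir-Polder (CP) force can be measured with a Bose-Einstein condensate (BEC), whose center-of-mass frequency is shifted by the force gradient \cite{antezza,harber}. The force also depends on the shape of the surface. For corrugated bulk materials, the scattering approach shows that this dependence is not given by a pairwise sum \cite{dalvit,messina}.

If the surface vibrates, the same force couples two mechanical systems, as was demonstrated with a BEC and a cantilever \cite{hunger10}. Hunger et al. \cite{hunger11} modeled such couplings by two harmonic oscillators joined by a spring. They found a coupling rate proportional to the force gradient and to the square root of the mass ratio, and they pointed out that anharmonicity dephases the collective motion of the atoms. Their model does not say whether a real gas, with all its collective modes, can exceed this rate or even reach it.

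Graphene is attractive here because of its small mass. Ter\c cas, Ribeiro and Mendon\c ca \cite{tercas} proposed that its flexural modes and the Bogoliubov phonons of a two-dimensional BEC form phonon-polaritons. With a pairwise potential and the Bogoliubov and rotating-wave approximations, they reported a Rabi frequency of 17 Hz at a distance of 1.5 $\mu$m. Subsequent work has considered laser-driven cooling and entanglement of graphene resonators through vacuum forces \cite{ribeiro16,ribeiro17,khan}. To our knowledge, neither the largest possible polariton splitting nor the existence of the doublet beyond these approximations has been established.

In this paper, we answer both questions. Consider $N$ atoms of mass $m$ and a long-wavelength flexural mode of mass $M\gg Nm$. We show that a doublet with equal weights, centered at the frequency $\bar\omega$, has a splitting
\begin{equation}
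\Omega\le\frac{1}{\bar\omega}\sqrt{\frac{N\av{U''^2}}{mM}},
\label{main}
\end{equation}
where $U(z)$ is the CP potential of the flat sheet. The exact form of the bound, for any wavelength and mass ratio, is given by Eqs.~(\ref{sigma}) and (\ref{bound}). We then prove that the interacting gas has a doublet that approaches the bound, together with complete Rabi oscillations. Its atomic component is the transverse oscillation of the cloud. In Sec.~II, we set up the many-body equations. The coupling between an atom and a ripple is calculated in Sec.~III. In Sec.~IV, we derive the bound and prove that it is sharp. The dispersion and the damping of the polaritons are obtained in Sec.~V, where we also reexamine the value reported in Ref.~\cite{tercas}. Sec.~VI contains our conclusions.

\section{Governing equations: many-body description}

The sheet lies in the plane $z=0$, and $\mathbf r=(\mathbf x,z)$. It has mass density $\rho$, bending stiffness $D$ and tension $\gamma$, so that a flexural mode of wave number $k$ has the frequency
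\begin{equation}
\omega_F^2=\beta^2k^4+\gamma k^2/\rho,\qquad \beta=\sqrt{D/\rho}.
\end{equation}
We keep one such mode, assuming the others to be detuned by much more than the splitting. The height of the sheet is $\eta(\mathbf x)=q\varphi(\mathbf x)$, with $\max|\varphi|=1$, and the mass of the mode is $M=\rho\int\varphi^2d\mathbf x$. We write $\mu=Nm/M$ for the mass ratio. The Hamiltonian is
\begin{align}
\hat H={}&\sum_{i=1}^N\left[\frac{\mathbf p_i^2}{2m}+V(\mathbf r_i)+u(\mathbf r_i;q)\right]+\sum_{i<j}v(\mathbf r_i-\mathbf r_j)\nonumber\\
&+\frac{p_q^2}{2M}+\frac12M\omega_F^2q^2 .
\label{H}
\end{align}
Here, $V$ is a confining trap, $v$ is an arbitrary pair potential, and $u(\mathbf r;q)$ is the CP potential of one atom above the deformed sheet, with $u(\mathbf r;0)=U(z)$. The motion is slow on electronic time scales, so $u$ follows $q$ instantaneously.

A gas near an attractive surface is metastable. We therefore continue $u$, beyond the barrier that separates the atoms from the sheet, by a smooth function that is bounded together with its derivatives and creates no second well. Tunneling through the barrier is estimated separately in Sec.~V. Averages are taken in the ground state or in a thermal state of $\hat H$. For a one-atom function, $\av{A}$ and $\Var A$ denote the mean and the variance of $A(\mathbf r_1;q)$.

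With $G=\partial_qu$ and $F=\partial_z(V+u)$, the Heisenberg equations give
\begin{align}
M\ddot q&=-M\omega_F^2q-\sum_iG(\mathbf r_i;q),\label{eomq}\\
m\sum_i\ddot z_i&=-\sum_iF(\mathbf r_i;q).\label{eomz}
\end{align}
The pair forces cancel in Eq.~(\ref{eomz}), as they do in Kohn's theorem \cite{kohn}. For this reason, the interactions will enter our bounds only through the equilibrium distribution of positions.

\section{Casimir-Polder interaction with a rippled graphene sheet}

A small ripple $\eta=\eta_ke^{i\mathbf k\cdot\mathbf x}$ changes the potential by $G_k(z)\eta_ke^{i\mathbf k\cdot\mathbf x}$. The kernel $G_k$ is known for bulk media \cite{dalvit,messina}. We calculate it here for a free-standing sheet that carries only tangential currents, as graphene does in the Dirac model.

At zero temperature, the potential of an isotropic ground-state atom of polarizability $\alpha$ is \cite{buhmann}
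\begin{equation}
u=-\frac{\hbar}{2\pi}\int_0^\infty d\xi\,\alpha(i\xi)\sum_{j=1}^3\mathcal G_{jj}(i\xi),
\label{CP}
\end{equation}
where $\mathcal G_{jj}$ is the $j$ component of the field scattered back to a unit dipole directed along $j$. Let $\zeta=\xi/c$ and $\kappa=\sqrt{\zeta^2+p^2}$. Below the atom, the incident field is
\begin{equation}
\mathbf E^j(\mathbf r')=\int\frac{d\mathbf p}{(2\pi)^2}\frac{e^{i\mathbf p\cdot(\mathbf x'-\mathbf x)-\kappa(z-z')}}{2\varepsilon_0\kappa}\left(\mathbf KK_j-\zeta^2\hat{\mathbf e}_j\right),
\label{inc}
\end{equation}
with $\mathbf K=(i\mathbf p,\kappa)$. The sheet responds to the tangential field $\mathbf e=\mathbf E_\parallel+E_z\bm\nabla\eta$, evaluated at $z'=\eta(\mathbf x')$. Let $\mathcal T$ be the symmetric operator that maps the incident $\mathbf e$ to the induced surface polarization, including all multiple scattering. By reciprocity,
\begin{equation}
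\mathcal G_{jj}=\int d\mathbf x'\,\mathbf e^j\cdot\mathcal T\mathbf e^j .
\label{recip}
\end{equation}

The sheets $\eta$ and $-\eta$ are mirror images of each other. They have the same intrinsic response, and the same tangential currents produce the same tangential fields on them. Thus $\mathcal T$ is even in $\eta$ and has no first-order term. To this order, we may use the operator of the flat sheet. Comparing the field radiated by a surface polarization with the reflected field, we find
\begin{equation}
\mathcal T_{\mathbf p}=2\varepsilon_0\left[\frac{\RTM}{\kappa}\,\hat{\mathbf p}\hat{\mathbf p}-\frac{\kappa\RTE}{\zeta^2}\,\hat{\mathbf t}\hat{\mathbf t}\right],\qquad \hat{\mathbf t}=\hat{\mathbf z}\times\hat{\mathbf p},
\label{T}
\end{equation}
where $\RTM$ and $\RTE$ are the reflection coefficients at $(i\xi,p)$. Consequently, $\delta\mathcal G_{jj}=2\int\delta\mathbf e^j\cdot\mathcal T\mathbf e^j$, with $\delta\mathbf e=\eta\,\partial_{z'}\mathbf E_\parallel+E_z\bm\nabla\eta$.

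The component $\mathbf p$ of $\mathbf e^j$ pairs with the component $-\mathbf p'$ of the field in $\delta\mathbf e^j$, where $\mathbf p'=\mathbf p+\mathbf k$. Put $\kappa'=\sqrt{\zeta^2+p'^2}$ and $\mathbf K'=(-i\mathbf p',\kappa')$. Leaving out the scalar factors of Eq.~(\ref{inc}), and regarding $j$ as a vector index, we have
\begin{align}
\hat{\mathbf p}\cdot\mathbf e&\to-\kappa^2\hat{\mathbf p}+ip\kappa\hat{\mathbf z},\qquad \hat{\mathbf t}\cdot\mathbf e\to-\zeta^2\hat{\mathbf t},\nonumber\\
\hat{\mathbf p}\cdot\delta\mathbf e&\to-i\kappa'p\,\mathbf K'-\zeta^2\left[\kappa'\hat{\mathbf p}+i(\mathbf k\cdot\hat{\mathbf p})\hat{\mathbf z}\right],\nonumber\\
\hat{\mathbf t}\cdot\delta\mathbf e&\to-\zeta^2\left[\kappa'\hat{\mathbf t}+i(\mathbf k\cdot\hat{\mathbf t})\hat{\mathbf z}\right].
\end{align}
The sum over $j$ gives $\kappa'\zeta^4$ in the $\hat{\mathbf t}$ channel and $\kappa^2\kappa'B$ in the $\hat{\mathbf p}$ channel, where
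\begin{align}
B&=\zeta^2+\mathbf p\cdot\mathbf p'+\frac{p^2p'^2+\zeta^2\,\mathbf p\cdot\mathbf p'}{\kappa\kappa'}\nonumber\\
&=\frac12\left[(\kappa+\kappa')^2-k^2-\zeta^2\,\frac{\kappa^2+\kappa'^2+k^2}{\kappa\kappa'}\right].
\end{align}
Collecting the factors, we obtain
\begin{align}
G_k(z)={}&-\frac{\hbar}{2\pi\varepsilon_0}\int_0^\infty d\xi\,\alpha(i\xi)\int\frac{d\mathbf p}{(2\pi)^2}\,e^{-(\kappa+\kappa')z}\nonumber\\
&\times\left(B\,\RTM-\zeta^2\,\RTE\right).
\label{vertex}
\end{align}
The kernel is thus linear in the reflection coefficients of the flat sheet, however strong its response. At $k=0$ it reduces to $-U'(z)$, as translation invariance requires.

For undoped graphene, the coefficients depend only on $y=\zeta/\kappa$ \cite{fialkovsky}:
\begin{equation}
\RTM=\frac{\Lambda}{\Lambda+\Theta},\qquad \RTE=-\frac{\Lambda\Theta}{1+\Lambda\Theta}.
\end{equation}
Here, $\Theta=\sqrt{\tilde v^2+(1-\tilde v^2)y^2}$, $\tilde v=v_F/c\simeq1/300$ and $\Lambda=\pi\alpha_f/2$, with $\alpha_f$ the fine-structure constant. Define $W(y)=(2-y^2)\RTM-y^2\RTE$. In the retarded limit, $U=-C_4/z^4$ with
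\begin{equation}
C_4=\frac{3\hbar c\,\alpha(0)}{64\pi^2\varepsilon_0}\int_0^1W\,dy .
\end{equation}
The integral equals $8.59\Lambda$, so that $C_4/h\simeq13.2$ Hz\,$\mu$m$^4$ for rubidium, close to the value 14.26 Hz\,$\mu$m$^4$ of Ref.~\cite{tercas}. In the same limit, we expand Eq.~(\ref{vertex}) to second order in $k$, average over the direction of $\mathbf p$ and integrate over $\kappa$. This gives $G_k=-U'[1-c_2k^2z^2+\dots]$, where
\begin{equation}
c_2=\frac{\int_0^1\left[(4+13y^2-11y^4)\RTM+(3y^2-9y^4)\RTE\right]dy}{24\int_0^1W\,dy}.
\end{equation}
For graphene, $c_2\simeq0.11$. For a perfect mirror ($\RTM=-\RTE=1$) we find $c_2=13/90$, which agrees with the expansion of the form factor $e^{-Z}(1+Z+16Z^2/45+Z^3/45)$, $Z=kz$, of Ref.~\cite{dalvit}. When $kz\ll1$, we may therefore use $u=U(z-q\varphi)$.

We will also need $U''$ at shorter distances. From Eq.~(\ref{vertex}) at $k=0$, the ratio $z^6|U''|/20C_4$ is the average of $\alpha(ic\kappa y)/\alpha(0)$ with the weight $W(y)\kappa^5e^{-2\kappa z}$. Since $\alpha(i\xi)$ is decreasing, $z^6|U''|$ increases with $z$. Moreover, $\alpha(i\xi)/\alpha(0)\ge(1+\xi^2/\omega_A^2)^{-1}$, where $\omega_A$ is the lowest atomic transition frequency. The mean of $\kappa^2$ is $21/2z^2$, and Jensen's inequality yields
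\begin{equation}
1\ge\frac{z^6|U''|}{20C_4}\ge\frac{\int_0^1W\left[1+\frac{21}{2}\left(\frac{cy}{\omega_Az}\right)^2\right]^{-1}dy}{\int_0^1W\,dy}.
\label{curv}
\end{equation}

\section{Sum rules and maximal Rabi frequency}

We now turn to the spectrum of Eq.~(\ref{H}), using the method of frequency moments \cite{placzek,bohigas,stringari}. No approximation is made on the state of the gas. Choose real eigenstates $|a\rangle$, with energies $E_a$ and populations $P_a$. Each pair with $E_b>E_a$ defines a spectral line $\nu$ at the frequency $\omega_\nu=(E_b-E_a)/\hbar$. To a real function $A$ of the coordinates we assign the amplitudes
\begin{equation}
A_\nu=\left[2\omega_\nu(P_a-P_b)/\hbar\right]^{1/2}\langle a|A|b\rangle ,
\end{equation}
which are real because $P_a\ge P_b$. Their scalar product is a double commutator,
\begin{align}
(A,B)&\equiv\sum_\nu A_\nu B_\nu=\hbar^{-2}\av{[A,[\hat H,B]]}\nonumber\\
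&=\Big\langle\frac1m\sum_i\bm\nabla_iA\cdot\bm\nabla_iB+\frac1M\,\partial_qA\,\partial_qB\Big\rangle .
\label{product}
\end{align}
We write $\|A\|^2=(A,A)$, and denote by $\LL$ the operator that multiplies $A_\nu$ by $\omega_\nu$. Then $\LL^2A$ has the same amplitudes as $-\ddot A$.

The coordinates of the membrane and of the center of mass,
\begin{equation}
Q_1=\sqrt M\,q,\qquad Q_2=\sqrt{m/N}\,\sum_iz_i,
\end{equation}
are orthonormal by Eq.~(\ref{product}). Their oscillator strengths $w_\nu=(Q_1)_\nu^2$ and $f_\nu=(Q_2)_\nu^2$ therefore each sum to one. The $w_\nu$ are the areas of the lines in the power absorbed by the weakly driven membrane. By Eq.~(\ref{eomq}), $\LL^2Q_1=(M\omega_F^2q+\sum_iG_i)/\sqrt M$, where $G_i=G(\mathbf r_i;q)$. Inserting this in Eq.~(\ref{product}), we obtain the mean and the variance of the membrane spectrum,
\begin{align}
\omega_C^2&\equiv\sum_\nu w_\nu\omega_\nu^2=\omega_F^2+\frac NM\av{\partial_qG},\label{mean}\\
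\sigma^2&\equiv\sum_\nu w_\nu(\omega_\nu^2-\omega_C^2)^2=\|(\LL^2-\omega_C^2)Q_1\|^2\nonumber\\
&=\frac{N}{mM}\av{|\bm\nabla G|^2}+\frac1{M^2}\Var\sum_i\partial_qG_i .\label{sigma}
\end{align}

Suppose that the lines at or above $\omega_+$ carry a weight of at least $w$, and that the same is true of the lines at or below $\omega_-<\omega_+$. This covers any doublet, whether its peaks are sharp or broad. Writing $x_+=\max(x,0)$, we have
\begin{equation}
\frac{\sigma^2}{w}\ge(\omega_+^2-\omega_C^2)_+^2+(\omega_C^2-\omega_-^2)_+^2\ge\frac{(\omega_+^2-\omega_-^2)^2}{2}.
\end{equation}
In terms of $\Omega=\omega_+-\omega_-$ and $\bar\omega=(\omega_++\omega_-)/2$, this reads
\begin{equation}
\Omega\le\frac{\sigma}{\sqrt{2w}\;\bar\omega}.
\label{bound}
\end{equation}
Equations (\ref{sigma}) and (\ref{bound}) hold for every $N$, $V$, $v$ and temperature. By the Cauchy-Schwarz inequality, the last term of Eq.~(\ref{sigma}) is at most $\mu^2\Var(\partial_qG)/m^2$, and so it is of higher order in $\mu$ than the first. For long wavelengths and small amplitudes,
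\begin{equation}
\sigma^2\simeq\frac{N}{mM}\av{\varphi^2U''^2+|\bm\nabla\varphi|^2U'^2}.
\label{sigmalong}
\end{equation}
The first term comes from forces normal to the sheet, and the second from forces along it. At a distance $d$ in the retarded regime, the second is smaller by a factor of order $(kd/5)^2$. Dropping it, and using $\varphi^2\le1$ and $w=1/2$, we arrive at Eq.~(\ref{main}).

A second bound, in which the CP potential does not appear, holds when the trap is harmonic along $z$, with frequency $\omega_{\rm tr}$, and the sheet moves rigidly under the cloud, $u=U(z-q)$. Adding Eqs.~(\ref{eomq}) and (\ref{eomz}) then eliminates $U'$ and gives $(\LL^2-\omega_F^2)Q_1=\sqrt\mu\,(\omega_{\rm tr}^2-\LL^2)Q_2$. Hence every line obeys
\begin{equation}
w_\nu(\omega_\nu^2-\omega_F^2)^2=\mu f_\nu(\omega_{\rm tr}^2-\omega_\nu^2)^2 .
\label{ward}
\end{equation}
Consider two lines at $\omega_\pm$, each of weight at least $w>\mu$. By Eq.~(\ref{ward}), they can exist only if $\omega_{\rm tr}\ne\omega_F$, and neither can lie at $\omega_{\rm tr}$. The ratios $X_\pm=(\omega_\pm^2-\omega_F^2)/(\omega_{\rm tr}^2-\omega_\pm^2)$ satisfy $X_+^2+X_-^2\le\mu/w$, since $\sum_\nu f_\nu=1$. Using $\omega_\pm^2-\omega_F^2=(\omega_{\rm tr}^2-\omega_F^2)X_\pm/(1+X_\pm)$, we find
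\begin{equation}
\Omega\le\sqrt{\frac{\mu}{2w}}\;\frac{|\omega_{\rm tr}^2-\omega_F^2|}{\bar\omega\,(1-\sqrt{\mu/w})}.
\label{kohnbound}
\end{equation}
At given $\omega_{\rm tr}$ and $\omega_F$, no increase of the surface potential can raise the splitting above this value.

We now prove that Eq.~(\ref{bound}) is sharp. The projection of $\LL^2$ onto $Q_1$ and $Q_2$ is the symmetric matrix $\mathsf A_{ab}=(Q_a,\LL^2Q_b)$, with entries
\begin{equation}
\mathsf A_{11}=\omega_C^2,\quad \mathsf A_{22}=\frac{\av{\partial_zF}}{m},\quad \mathsf A_{12}=\sqrt{\frac N{mM}}\,\av{\partial_zG}.
\end{equation}
The entry $\mathsf A_{22}$ contains the frequency shift of Ref.~\cite{antezza}. The remainders $R_a=\LL^2Q_a-\sum_b\mathsf A_{ab}Q_b$ describe the coupling to all other excitations. Their norms follow from Eqs.~(\ref{eomq}), (\ref{eomz}) and (\ref{product}):
\begin{align}
\|R_1\|^2&=\frac{N\av{|\bm\nabla G-\av{\partial_zG}\hat{\mathbf z}|^2}}{mM}+\frac{\Var\sum_i\partial_qG_i}{M^2},\nonumber\\
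\|R_2\|^2&=\frac{\av{|\bm\nabla F-\av{\partial_zF}\hat{\mathbf z}|^2}}{m^2}+\frac{\Var\sum_i\partial_zG_i}{NmM}.
\label{rem}
\end{align}
Tune the system to the resonance $\mathsf A_{11}=\mathsf A_{22}=\omega_*^2$, and choose the sign of $Q_2$ so that $\lambda=\mathsf A_{12}>0$. Define
\begin{equation}
\delta=\lambda^{-1}\left(\|R_1\|^2+\|R_2\|^2\right)^{1/2}.
\end{equation}
The upper and lower polariton coordinates $Q_{U,L}=(Q_1\pm Q_2)/\sqrt2$ then satisfy
\begin{equation}
(\LL^2-\omega_{U,L}^2)Q_{U,L}=R_{U,L},\qquad \omega_{U,L}^2=\omega_*^2\pm\lambda,
\label{quasi}
\end{equation}
where $R_{U,L}=(R_1\pm R_2)/\sqrt2$ and $\|R_U\|+\|R_L\|\le\sqrt2\,\delta\lambda$.

Assume $\delta<1/2$, and let $\Pi$ be the projector onto the lines with $|\omega_\nu^2-\omega_U^2|\le\sqrt\delta\,\lambda$. For these lines, $|\omega_\nu^2-\omega_L^2|\ge\sqrt\delta\,\lambda$. Equation (\ref{quasi}) therefore gives
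\begin{equation}
\|(1-\Pi)Q_U\|\le\frac{\|R_U\|}{\sqrt\delta\,\lambda},\qquad \|\Pi Q_L\|\le\frac{\|R_L\|}{\sqrt\delta\,\lambda}.
\end{equation}
Since $Q_1=(Q_U+Q_L)/\sqrt2$, the triangle inequality gives $\|\Pi Q_1\|\ge(1-\sqrt{2\delta})/\sqrt2$. The same argument applies at $\omega_L$. The exact spectrum thus contains two peaks,
\begin{equation}
\sum_{|\omega_\nu^2-\omega_P^2|\le\sqrt\delta\lambda}w_\nu\ \ge\ \frac12\left(1-\sqrt{2\delta}\right)^2,\qquad P=U,L.
\label{doublet}
\end{equation}
Their inner edges are $\omega_\pm^2=\omega_*^2\pm(1-\sqrt\delta)\lambda$, while $\sigma^2=\lambda^2+\|R_1\|^2\le(1+\delta^2)\lambda^2$. The ratio of the two sides of Eq.~(\ref{bound}) is then at least $(1-\sqrt\delta)(1-\sqrt{2\delta})/\sqrt{1+\delta^2}$, which tends to one as $\delta\to0$.

The same parameter controls the dynamics. After a weak impulse $J$ on $Q_1$, linear response gives $\av{\dot Q_2}=J(Q_2,\cos(\LL t)Q_1)$. We use $|\cos\omega t-\cos\omega_Pt|\le t|\omega^2-\omega_P^2|/\omega_P$ together with Eq.~(\ref{quasi}), and obtain
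\begin{equation}
\left|\frac{\av{\dot Q_2}}{J}-\frac{\cos\omega_Ut-\cos\omega_Lt}{2}\right|\le\frac{\delta\lambda t}{\omega_L}.
\label{swap}
\end{equation}
For $\lambda\ll\omega_*^2$, the motion of the membrane is transferred to the gas in the time $\pi/(\omega_U-\omega_L)$, with an amplitude error of order $\delta$.

It remains to show that $\delta$ can be made small. Take $u=U(z-q)$, and let the $z$-dependent part of the trap be $m\omega_z^2(z-d)^2/2-U(z)$. This compensates the static distortion by the surface, an idea discussed for trapped ions in Ref.~\cite{hunger11}. Then $\partial_zF=m\omega_z^2+U''(z-q)-U''(z)$ and $\lambda=\sqrt\mu\,|\av{U''}|/m$. With $K_3=\sup|U'''|$, Eq.~(\ref{rem}) and the Cauchy-Schwarz inequality give
\begin{align}
m^2\|R_1\|^2&\le\mu(1+\mu)\Var U'',\nonumber\\
m^2\|R_2\|^2&\le K_3^2\av{q^2}+\mu\Var U'',
\end{align}
where $U''$ is evaluated at $z-q$. Since $\Var U''\le K_3^2\Var(z-q)$,
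\begin{equation}
\delta\le\frac{K_3}{|\av{U''}|}\left[(2+\mu)\Var(z-q)+\frac{\av{q^2}}{\mu}\right]^{1/2}.
\label{delta}
\end{equation}
The doublet therefore exists whenever the cloud is thin and the membrane fluctuates little, whatever the interactions are. For bounded $v$, the Hamiltonian differs from that of independent oscillators in $z_i$ and $q$, plus the in-plane motion, by a bounded term. Comparing ground-state energies shows that $\av{(z-d)^2}$ and $\av{q^2}$ are $O(1/\omega_z)$ when $\omega_z\to\infty$ at fixed $N$ and $M$, with $\omega_F$ kept on resonance. Hence $\delta\to0$, which completes the proof.

To estimate the size of $\delta$, we take $\Var z\simeq\ell_z^2/2$, with $\ell_z=\sqrt{\hbar/m\omega_z}$, and $|U'''/U''|\simeq6/d$ across the cloud. Then $\delta\simeq6\ell_z/d$ for $N\gg1$. In this limit, the splitting is twice the collective coupling rate of the two-oscillator model \cite{hunger11}. That rate is therefore the optimum over all the excitations of the gas.

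\section{Transverse polaritons and avoided crossing}

To obtain the dispersion and the linewidth in an uncompensated trap, we now use Bogoliubov theory. Consider a uniform condensate of areal density $n$ in a harmonic trap, with the minimum of $V+U$ at $z=d$. The local frequency is given by $m\omega_z^2=m\omega_{\rm tr}^2+U''(d)$, and we put $\epsilon=|U''(d)|/m\omega_z^2$. For a cloud that covers the mode, $\mu\av{\varphi^2}$ is the ratio of areal masses, $\mu_A=mn/\rho$.

At each $k$, the gas has branches $j=0,1,\dots$, with frequencies $\omega_j$ and density amplitudes $n_j(z)$ per quantum and unit area. A ripple induces the density
\begin{equation}
\delta n_k(z)=-\eta_k\sum_j\frac{2\omega_jn_j(z)}{\hbar(\omega_j^2-\omega^2)}\int n_jG_k\,dz' ,
\end{equation}
which acts back through $\rho(\omega_C^2-\omega^2)\eta_k=-\int G_k\,\delta n_k\,dz$. For $kd\ll1$, Eq.~(\ref{mean}) reads $\omega_C^2=\omega_F^2+n\av{U''}/\rho$. The dispersion relation, including the counter-rotating terms, is
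\begin{equation}
\omega_C^2-\omega^2=\sum_j\frac{\lambda_j^2}{\omega_j^2-\omega^2},\quad \lambda_j^2=\frac{2\omega_j}{\hbar\rho}\Big(\int n_jG_k\,dz\Big)^2 .
\end{equation}
Near the crossing with the branch $j$, it reduces to
\begin{equation}
\omega_{U,L}^2=\frac12\left[\omega_C^2+\omega_j^2\pm\sqrt{(\omega_C^2-\omega_j^2)^2+4\lambda_j^2}\right].
\label{disp}
\end{equation}
In the quasi-two-dimensional regime, where the mean-field energy is much smaller than $\hbar\omega_z$, the amplitudes $n_j$ are built from the transverse one-atom eigenfunctions $\chi_j(z)$.

The branch $j=0$ is the phonon considered in Ref.~\cite{tercas}. Its frequency is $\omega_B=[c_s^2k^2+(\hbar k^2/2m)^2]^{1/2}$, and its amplitude is $n_0=(n\hbar k^2/2m\omega_B)^{1/2}\chi_0^2$. The potential of a flat sheet does not depend on $\mathbf x$ and is absorbed in the chemical potential. It therefore cannot open the gap $\Delta$ used in that reference. The coupling is $\lambda_0=k|\av{U'}|\sqrt{n/m\rho}$. At a stable crossing $\lambda_0<\omega_B^2$, and Eq.~(\ref{disp}) gives
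\begin{equation}
\omega_U-\omega_L\le\frac{\sqrt2\,\lambda_0}{\omega_B}\le\frac{|\av{U'}|}{c_s}\sqrt{\frac{2n}{m\rho}}.
\label{phonon}
\end{equation}
The parameters of Ref.~\cite{tercas} are $d=1.5~\mu$m, $n=10^8$ cm$^{-2}$, $c_s=0.1$ mm/s, $\rho=0.761$ mg/m$^2$ and $\beta\simeq6\times10^{-7}$ m$^2$/s. For a thin cloud, they give $|U'|\simeq5\times10^{-27}$ N, and the right-hand side of Eq.~(\ref{phonon}) is $0.2$ s$^{-1}$. This is far below 17 Hz, even if the latter is read as an angular frequency. Moreover, $\beta\gg\hbar/2m$, so that the two branches cross only at $k<10^3$ m$^{-1}$, even without tension.

The branch $j=1$ is the transverse oscillation, with $n_1=\sqrt n\,\chi_0\chi_1$ and $\omega_1\simeq\omega_z+\hbar k^2/2m$. It is gapped, and it is flat on the scale of the flexural dispersion. It thus plays the part of the exciton in the microcavity analogy of Ref.~\cite{tercas}, and it crosses the flexural branch at any tension. The one-atom equation of motion gives $\int\chi_0U'\chi_1dz=m(\omega_1^2-\omega_{\rm tr}^2)z_{01}$, where $z_{01}=\int\chi_0z\chi_1dz$. In terms of the oscillator strength $f=2m\omega_1z_{01}^2/\hbar$, the splitting at the crossing is
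\begin{equation}
\Omega\simeq\frac{\lambda_1}{\omega_1}=\sqrt{\mu_Af}\;\frac{\omega_{\rm tr}^2-\omega_1^2}{\omega_1}\simeq\epsilon\sqrt{\mu_A}\,\omega_z .
\label{rabi}
\end{equation}
For a nearly harmonic well $f\simeq1$, and Eq.~(\ref{rabi}) has the limiting form of Eq.~(\ref{kohnbound}), with $\mu_A$ in place of $\mu$. At equal $k$ and $d$, the transverse coupling exceeds the phonon coupling by $\lambda_1/\lambda_0\simeq5/kd$.

Kohn's theorem forbids the decay of this mode in a harmonic well. The anharmonicity of the CP potential allows it, through a Beliaev process \cite{beliaev} in which one transverse quantum turns into two atoms with opposite in-plane momenta. (The analogous relaxation of confined fermions is treated in Ref.~\cite{dipoledecay}.) With $Y=(z-d)/\ell_z$, the well is $\hbar\omega_z(Y^2/2+bY^3)$, where $b=U'''\ell_z/6m\omega_z^2$. The monotonicity of $z^6|U''|$ implies $|b|\le\epsilon\ell_z/d$. To first order in $b$, and with a common normalization,
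\begin{align}
\chi_0&\propto e^{-Y^2/2}\left[1-b\,(Y+Y^3/3)\right],\nonumber\\
\chi_1&\propto\sqrt2\,e^{-Y^2/2}\left[Y+b\,(2-2Y^2-Y^4/3)\right].
\end{align}
The overlaps $I_j=\int\chi_0^3\chi_j\,dz$ then satisfy $I_1/I_0=b/\sqrt2$. For a contact interaction $g_{\rm 3D}=4\pi\hbar^2a_s/m$ and a condensate of area $S$, the matrix element to the pair $(\mathbf p,-\mathbf p)$ is $2g_{\rm 3D}I_1\sqrt N/S$. Counting each pair once, the Golden Rule gives the zero-temperature rate
\begin{align}
\Gamma_B&=\frac{2\pi}{\hbar}\,\frac{4g_{\rm 3D}^2I_1^2N}{S^2}\,\frac S2\int\frac{d\mathbf p}{(2\pi)^2}\,\delta\Big(\frac{\hbar^2p^2}{m}-\hbar\omega_z\Big)\nonumber\\
&=\frac{\tilde g^2b^2}{2}\,\frac{\hbar n}{m},\qquad \tilde g=\frac{\sqrt{8\pi}\,a_s}{\ell_z}.
\label{beliaev}
\end{align}

As an example, we take $^{87}$Rb ($a_s=5.3$ nm) with $n=10^{10}$ cm$^{-2}$ and $\omega_z=2\pi\times1$ MHz. Then $\ell_z=10.8$ nm, $\sqrt{\mu_A}=4.4\times10^{-3}$, and the mean-field energy is about $0.03\,\hbar\omega_z$. A drum with $\gamma=0.01$ N/m is resonant for a radius of 44 $\mu$m. At $d=80$ nm we have $kd=4\times10^{-3}$, and the lower bound in Eq.~(\ref{curv}) is 0.65, so that $\epsilon\ge0.077$. We set $\epsilon=0.08$, for which Eq.~(\ref{rabi}) gives
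\begin{equation}
\Omega\simeq2.2\times10^3\ {\rm s}^{-1}=2\pi\times0.35\ {\rm kHz}.
\end{equation}

This rate must be compared with four decay rates. i) Equation (\ref{beliaev}) gives $\Gamma_B\approx30$ s$^{-1}$. This is only an order of magnitude, because $a_s/\ell_z\simeq0.5$. ii) Three-body recombination, with the three-dimensional coefficient $L_3=5.8\times10^{-30}$ cm$^6$/s \cite{burt}, occurs at the rate $L_3n^2/(\sqrt3\,\pi\ell_z^2)\approx90$ s$^{-1}$. iii) To estimate tunneling, we use $|U''(z)|\le|U''(d)|(d/z)^6$ for $z<d$. With $s=z/d$, the potential measured from the bottom of the well is at least
\begin{equation}
m\omega_z^2d^2\left[\frac{1+\epsilon}{2}(1-s)^2-\frac{\epsilon}{20}\left(s^{-4}-5+4s\right)\right].
\end{equation}
This barrier has a height of $4.6\,\hbar\omega_z$. Its WKB transmission at the energy $3\hbar\omega_z/2$ is about $e^{-10.3}$, which gives an escape rate of about 30 s$^{-1}$ from the excited level. iv) A quality factor of $10^5$, as measured in much smaller graphene resonators \cite{eichler}, gives a mechanical damping of about 60 s$^{-1}$. The sum of the four rates is about $\Omega/10$, so that the doublet is well resolved.

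These estimates do not include technical noise or stray surface fields, and we have not designed the trap. The main requirement is uniformity. Since $\epsilon$ varies roughly as $d^{-6}$, keeping the spread of $\omega_z$ below $\Omega$ requires $\Delta d/d\lesssim\sqrt{\mu_A}/3$, or about 0.1 nm across the cloud. The exchange of single quanta further requires that $\Omega$ exceed the thermal decoherence rate of the membrane \cite{hunger11}, which at 20 mK calls for a quality factor above $10^6$.

\section{Conclusion}

We have found the largest Rabi splitting that a static Casimir-Polder interaction can produce between a trapped gas and a flexural mode. The bound follows from an exact sum rule and holds for arbitrary interactions and temperature. It is approached by the transverse motion of a thin cloud, for which we proved the existence of the polariton doublet and of Rabi oscillations in the full many-body problem. Mirror symmetry gives the underlying atom-ripple coupling directly in terms of the reflection coefficients of graphene.

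The in-plane phonon does not provide the coupling reported at micrometer distances. The transverse mode does provide a flat, gapped partner for the flexural modes, and our estimates place it in the strong-coupling regime at distances of about 80 nm. Schemes that use a time-dependent drive, an optical cavity or the internal atomic states \cite{hunger11,ribeiro16,khan} lie outside the Hamiltonian (\ref{H}). Our result shows that a resource of this kind is needed to go beyond Eq.~(\ref{bound}).

\end{document}
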